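\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\PP}{\mathbf P}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}

\begin{document}

\title{The abelian fibrations on the Hilbert schemes of a K3 surface, and Fano manifolds through the surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all abelian fibrations on the Hilbert schemes $\Hilb_nS$ of a projective K3 surface $S$ of any Picard number. An isotropic class that does not come from $S$ defines a fibration exactly when $S$ has no smooth curve from an explicit finite list of degrees and genera. We extend to these fibrations the description of the fibers by Fano varieties, known in genus $5$ and $9$. Unless the general fiber is a product of elliptic curves, it is a connected component of the Hilbert scheme of a Fano manifold through $S$, and it is isomorphic to the intermediate jacobian of that manifold. We also show that such a fibration forces the sharp inequality $|\det \Pic S|\ge 8(n-1)$.
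\end{abstract}

\section{Introduction}

{\bf Generalities}.
Let $S$ be a complex projective K3 surface and let $n\ge2$. A \emph{fibration} on $\Hilb_nS$ is a morphism with connected fibers onto a normal projective variety of dimension strictly between $0$ and $2n$. Its general fiber is a Lagrangian abelian $n$-fold \cite{Ma}. Every elliptic pencil on $S$ induces one.

The first examples of another kind were built from Fano threefolds containing $S$. For $n=2$ and genus $5$, the fibers are the families of lines on intersections of two quadrics (Mukai \cite{Mu1}). For $n=3$ and genus $9$, Iliev and Ranestad \cite{IR} treat the smooth linear sections of $LG(3,6)$ without rational curves of degree at most $3$. There the fibers are the families of twisted cubics on Fano threefolds of genus $9$. In both cases a curve is sent to its intersection with $S$, and the general fiber is the intermediate jacobian of the threefold. Related constructions on other prime Fano threefolds are in \cite{IM}.

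Further existence results use deformations or derived categories. Suppose $\Pic S=\ZZ H$ with $H^2=2m^2(n-1)$ and $m\ge2$. A fibration was found by Hassett and Tschinkel \cite{HT} for $n=2$, and by Markushevich \cite{Mk} and Sawon \cite{Sa} for all $n$; the proof of regularity is due to Yoshioka. Markushevich also observed that regularity fails on some surfaces of higher Picard number. Qin and Sawon \cite{QS}, again for Picard number one, allow $m$ to be a sufficiently large rational number. Bayer and Macr\`\i\ \cite{BM} describe the nef cone of $\Hilb_nS$ by inequalities indexed by Mukai vectors, and prove that each nef isotropic class defines a fibration. Proofs of the last statement for all hyperk\"ahler manifolds have recently been given in \cite{EM,OA}.

\medskip

{\bf The main results of the paper}.
We take $n$ and $S$ arbitrary. Write $\Pic(\Hilb_nS)=\Pic S\oplus\ZZ\delta$, where $2\delta$ is the divisor of nonreduced subschemes. A fibration that is not induced by an elliptic pencil is given by a primitive class $H-m\delta$ with $m\ge1$, $H$ nef and $H^2=2m^2(n-1)$. The class $H$ itself need not be primitive. Put
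\[
\gamma(p)=\min_{r\ge1}\bigl(r(n-1)+\lfloor p/r\rfloor\bigr).
\]

Our first result is the exact hypothesis for existence (Theorem \ref{crit}): \emph{the class $H-m\delta$ defines a fibration $f$ if and only if $m\ge2$ and $S$ contains no smooth irreducible curve $D$ of genus $p$ with}
\[
H\cdot D<\min\{H^2,\ m\gamma(p)\}.
\]
By the Hodge index theorem, only finitely many degrees and genera are involved. For $n=3$ and genus $9$ the excluded curves are the rational ones of degree $\le3$, the elliptic ones of degree $\le5$, and those of genus $2$ and degree $\le7$. In particular the assumption on rational curves in \cite{IR} is necessary. We deduce the criterion from the nef cone theorem of \cite{BM}; what we add is the reduction to a finite list of smooth curves. Closely related numerical conditions occur in the work of Ciliberto and Knutsen \cite{CK} on rational curves in $\Hilb_nS$.

The central result concerns the fibers (Theorems \ref{fib} and \ref{fano}). The base of $f$ is a linear system of curves $T_h$ of genus $n$ on a second K3 surface $T$. \emph{Whenever $T_h$ is smooth, $S$ lies in a Fano manifold $X_h$ of dimension $(m^2-1)(n-1)$, and $W\mapsto W\cap S$ is an isomorphism from a connected component of the Hilbert scheme of $X_h$ onto $f^{-1}(h)$. This fiber is isomorphic to the jacobian of $T_h$ and to the intermediate jacobian of $X_h$.} The general $T_h$ is smooth, except in a case where $S$ is elliptic, $m\ge3$, and the general fiber is a product of elliptic curves.

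Finally (Theorem \ref{disc}), \emph{the existence of $f$ implies $|\det\Pic S|\ge8(n-1)$, with equality exactly for the surfaces of Picard number one and genus $4n-3$.} Thus the examples of \cite{Mu1} and \cite{IR} begin the extremal series.

\medskip

{\bf The construction of the Fano manifolds in brief}.
Prime Fano threefolds have genus at most $12$, so we look for Fano manifolds of higher dimension. The guide is that a smooth intersection of two quadrics in $\PP^5$ is a moduli space of rank $2$ bundles on a curve of genus $2$.

As in \cite{Mk,Sa}, the surface $T$ is a moduli space of rank $m$ bundles on $S$, and each $s\in S$ gives a twisted bundle $U_s$ on $T$. We show that $s\mapsto U_s|_{T_h}$ embeds $S$ in the moduli space $X_h$ of stable rank $m$ bundles on $T_h$ with fixed determinant. A line bundle $M$ of suitable degree on $T_h$ defines
\[
W_M=\{V\in X_h:\Hom(V,M)\neq0\}.
\]
This subscheme has codimension two and meets $S$ in a scheme of length $n$. The $W_M$ take the place of the lines and the twisted cubics. The idea of restricting bundles from a K3 surface to a curve comes from Mukai's program \cite{Mu3,Fe}. That $W_M$ has no other deformations follows from a theorem of Lee and Moon \cite{LM}.

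For $(n,m)=(3,2)$ our $X_h$ is a sixfold, so we obtain a second description of the fibers and do not reprove the one by twisted cubics. For singular $T_h$ we describe the fiber as a moduli space of sheaves, but not as a Hilbert scheme.

\medskip

{\bf Structure of the paper}.
Section 2 proves the criterion. In Section 3 we realize $f$ as a support map on $T$. This also shows that the Fourier--Mukai transform of every ideal sheaf is a stable sheaf, a point left open at the end of \cite{QS}. Section 4 constructs the Fano manifolds, and Section 5 proves the bound on the discriminant.

\section{Curves of low degree on $S$}

Put $N=n-1$. The Beauville--Bogomolov square of $B-k\delta$ is $B^2-2Nk^2$. A fibration is determined by the pullback of an ample class, which is nef and isotropic. Conversely, by \cite[Theorem 1.5]{BM}, the complete linear system of a primitive nef isotropic class defines a fibration over $\PP^n$. So we have to find all such classes $H-m\delta$.

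Intersecting with a curve contracted by the Hilbert--Chow morphism gives $m\ge0$. Intersecting with curves along which just one point moves shows that $H$ is nef. If $m=0$, then $|H|$ is an elliptic pencil and the fibration is the induced map to $\mathrm{Sym}^n\PP^1$. From now on we assume that
\begin{equation}\label{set}
m\ge1,\qquad H\text{ is nef},\qquad H^2=2m^2N,\qquad H-m\delta\text{ is primitive}.
\end{equation}
Put $L=H/m$. Then $L^2=2N$, and $kL$ is integral only if $m$ divides $k$.

For $x\in\ZZ$ let $P(x)=\max_{r\in\ZZ}r(x-rN)\ge0$. The maximum is attained at each $r$ with $|x-2rN|\le N$. For integers $x,p\ge0$ the definitions give
\begin{gather}
P(x)\le p\iff x\le\gamma(p),\label{dual}\\
\min\{N+p,3N\}\le\gamma(p)\le N+p,\label{gam}\\
P(x-2mN)=P(x)-mx+m^2N.\label{shift}
\end{gather}
In particular $\gamma(p)=N+p$ for $p\le2N$. For $D\in\Pic S$ write $p(D)=D^2/2+1$.

\begin{definition}
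A nonzero effective class $D$ is \emph{low} if $p(D)\ge0$ and $L\cdot D<\gamma(p(D))$.
\end{definition}

If there is no low class, then $L$ is ample. If $m=1$, then $L$ itself is low, since $\gamma(N+1)=2N+1$.

\begin{lemma}\label{least}
Suppose that $m\ge2$ and that a low class exists. Then some low class of least degree is represented by a smooth irreducible curve $D$, and $H\cdot D<H^2$.
\end{lemma}

\begin{proof}
If $H$ is not ample, take a $(-2)$-curve of degree zero. Otherwise let $D$ be a low class of least degree, and put $p=p(D)$ and $x=\gamma(p)>L\cdot D$.

Suppose $L\cdot D>2mN$. Then $0<L\cdot(D-H)<x-2mN$, and by \eqref{dual} and \eqref{shift}
\[
p(D-H)=p-mL\cdot D+m^2N>P(x-2mN).
\]
So $D-H$ is low, a contradiction. If $L\cdot D=2mN$, then $p\ge m(x-mN)\ge m^2N+m$, whereas the Hodge index theorem gives $p\le m^2N+1$. Hence $H\cdot D<H^2$.

If $D^2=-2$, then $D$ contains a $(-2)$-curve, and that curve is low. If $D^2\ge0$, then $D$ is nef, since otherwise a reflection would lower its degree. By \cite{SD}, either $|D|$ has a smooth irreducible member, or $D=kE$ with $k\ge2$, or $D=pE+\Gamma$. Here $E$ is an elliptic curve and $\Gamma$ a $(-2)$-curve. In the last two cases $E$ is not low, so $L\cdot D\ge p(N+1)\ge N+p\ge\gamma(p)$, a contradiction.
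\end{proof}

We now translate the absence of low classes into a statement on Mukai vectors $a=(r,c_1,b)\in\ZZ\oplus\Pic S\oplus\ZZ$. We use the components of $a\cdot\exp(L)$ as coordinates, and write
\[
a=[r,c,e],\qquad c=c_1+rL,\qquad e=b+L\cdot c_1+rN,\qquad y=L\cdot c.
\]
The letters $r,c,e,y$ keep this meaning throughout. The Mukai pairing is $(a,a')=c\cdot c'-re'-r'e$. Put
\[
v=(1,0,-N)=[1,L,0],\qquad w=(m,-H,mN)=[m,0,0].
\]
Then $v$ is the Mukai vector of the ideal sheaves $I_\xi$, $\xi\in\Hilb_nS$, and $w$ is primitive and isotropic. We have
\begin{equation}\label{pair}
(a,v)=rN-b=y-e\in\ZZ,\qquad (a,w)=-me\in\ZZ.
\end{equation}

\begin{lemma}\label{key}
Assume that there is no low class. Let $a=[r,c,e]$ satisfy $a^2\ge-2$, $e>0$ and one of the conditions

{\rm(i)} $|y-e|\le N$;

{\rm(ii)} $r\ge0$ and $-N<y\le N+e$.

\noindent Then $c_1=c-rL$ is zero or effective. In particular $y\ge2rN$.
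\end{lemma}

\begin{proof}
Suppose (ii) holds and (i) does not. Decrease $b$ until $y-e=-N$. Then $e=y+N$ is still positive, $c_1$ is unchanged, and $a^2$ has not decreased. So we may assume (i).

Put $D=-c_1$ and $x=rN+b=L\cdot D+e$. By (i) we have $|x-2rN|\le N$, so $rb=P(x)$. Thus $a^2\ge-2$ means $p(D)\ge P(x)\ge0$. If $c_1$ is neither zero nor effective, then $D$ is effective by Riemann--Roch, and $\gamma(p(D))\ge x>L\cdot D$. So $D$ would be low.
\end{proof}

\begin{theorem}\label{crit}
For a class $H-m\delta$ as in \eqref{set}, the following are equivalent.

{\rm(a)} It defines an abelian fibration $\Hilb_nS\to\PP^n$.

{\rm(b)} There is no low class on $S$.

{\rm(c)} We have $m\ge2$, and $S$ has no smooth irreducible curve $D$ of genus $p$ with $H\cdot D<\min\{H^2,m\gamma(p)\}$.

\noindent These fibrations and those induced by elliptic pencils are all the fibrations on $\Hilb_nS$.
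\end{theorem}

\begin{proof}
Lemma \ref{least} and the remark before it show that (b) and (c) are equivalent. It remains to show that $H-m\delta$ is nef if and only if (b) holds.

Identify $\Pic(\Hilb_nS)$ with $v^\perp$ by $B-k\delta\mapsto(k,-B,kN)$, so that $H-m\delta$ becomes $w$. Let $A$ be any ample class. By \cite[Theorem 12.1]{BM}, a class in the closed positive cone is nef if and only if it pairs nonnegatively with every $a$ such that
\[
a^2\ge-2,\qquad |(a,v)|\le N,\qquad (a,A)>0.
\]

Suppose $w$ is nef, and let $D\neq0$ be effective with $p(D)\ge0$. Put $x=\gamma(p(D))$, choose $r$ with $|x-2rN|\le N$, and let $a=(r,-D,x-rN)$. The first two conditions hold by \eqref{dual} and \eqref{pair}. Since $(a,B-k\delta)=B\cdot D-kx$, the third holds for $A=B-\epsilon\delta$ with $B$ ample and $\epsilon>0$ small. Hence $H\cdot D\ge mx$, and $D$ is not low.

Conversely assume (b), and take $A=L-\epsilon\delta$ with $\epsilon>0$ small. Let $a$ satisfy the first two conditions and $(a,w)<0$. Then $e>0$, and Lemma \ref{key} gives $(a,A)=-(1-\epsilon)L\cdot c_1-\epsilon e<0$. So $w$ is nef.
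\end{proof}

If $\Pic S=\ZZ H$ and $m\ge2$, then (c) holds trivially, which is the theorem of \cite{Mk,Sa}. For $m=2$ the list can be shortened.

\begin{corollary}
Let $(S,H)$ be a primitively polarized K3 surface of genus $4n-3$. Then $H-2\delta$ defines an abelian fibration on $\Hilb_nS$ if and only if $S$ has no smooth irreducible curve of genus $p$ and degree $d$ with $d\le4n-4$ and $d<2(n-1+p)$.
\end{corollary}

\begin{proof}
For a class of degree $0<d\le4N$, the Hodge index theorem gives $p\le N+1$, so $\gamma(p)=N+p$. By Lemma \ref{least} it suffices to show that a low class $D$ of least degree cannot have $2N<L\cdot D<4N$.

Suppose it does, and put $D'=H-D$ and $x=\gamma(p(D))$. Since $p(D)\ge2(x-2N)$, we have $p(D')=p(D)-2L\cdot D+4N>0$. The inequality $L\cdot D<N+p(D)$ is equivalent to $L\cdot D'<N+p(D')$. So $D'$ is low and has smaller degree.
\end{proof}

For $n=3$ this is the list in the introduction, because $(p,d)=(3,8)$ would force $H=2D$.

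\section{The abelian fibrations on $\Hilb_nS$}

In this section and the next, the conditions of Theorem \ref{crit} hold.

We first choose a polarization near $L$. The hyperplanes $c^\perp$, for $c\in\frac1m\Pic S$ of bounded negative square, are locally finite in the positive cone. So there is a rational class $\eta\in L^\perp$ with $-\eta^2\le1/4$ such that the segment $I=\{L+\epsilon\eta:0<\epsilon\le1\}$ consists of ample classes, meets no wall for $w$, and meets no $c^\perp$ with $-2\le c^2<0$. For Picard number one we take $\eta=0$. Let $\omega\in I$ be rational. For $c\in\frac1m\Pic S$ with $c^2\ge-2$ we then have
\begin{equation}\label{om}
c\cdot\omega=0\ \Longrightarrow\ c=0,\qquad\qquad c\cdot\omega>0\ \Longrightarrow\ y>-N.
\end{equation}
For the second implication, suppose $y\le-N$. The projection $c_0$ of $c$ to $L^\perp$ satisfies $-c_0^2\le2+y^2/2N\le5y^2/2$. Hence $|c_0\cdot\eta|<|y|$, and $c\cdot\omega<0$.

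Let $T$ be the moduli space of $\omega$-semistable sheaves $G_t$ with Mukai vector $w$. It is a K3 surface \cite{Mu2,Yo} and does not depend on $\omega\in I$. Since $kL$ is not integral for $0<k<m$, all $G_t$ are slope stable \cite[Theorem 4.C.3]{HL}. They are locally free, for otherwise $v(G_t^{\vee\vee})^2\le-2m<-2$.

By \cite[Theorem 5.5.1]{Ca}, a twisted universal bundle $G$ on $S\times T$ defines an equivalence $\Phi:D^b(S)\to D^b(T,\alpha)$ for some Brauer class $\alpha$. We normalize it by
\[
\Phi(B)=Rp_{T*}(G^\vee\otimes p_S^*B)[1],\qquad \Phi^{-1}(F)=Rp_{S*}(G\otimes p_T^*F)[1].
\]
Then $\Phi(G_t[1])=\OO_t$ and $\Phi(\OO_s)=U_s[1]$, where $U_s=G^\vee|_{\{s\}\times T}$. If $B$ has Mukai vector $[r,c,e]$, then
\begin{equation}\label{rank}
\rk\Phi(B)=-me,\qquad \chi(U_s,\Phi(B))=-r.
\end{equation}
Sheaves on $T$ will be $\alpha$-twisted. On a reduced curve in $T$ the class $\alpha$ is trivial, and we fix a trivialization.

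Let $\cA\subset D^b(S)$ be the tilt of the category of coherent sheaves at the $\omega$-slope of $G_t$. Its objects $B$ have cohomology in degrees $-1$ and $0$. The sheaf $\mathcal H^{-1}(B)$ is torsion free and its Harder--Narasimhan factors have $c\cdot\omega\le0$. The factors of $\mathcal H^0(B)$ modulo torsion have $c\cdot\omega>0$. Thus $\cA$ contains $I_\xi$, $\OO_s$ and $G_t[1]$. For $\lambda>0$ put $\tau=\lambda^2\omega^2/2$ and
\[
Z_\tau(a)=(\exp(-L+i\lambda\omega),a)=r\tau-e+i\lambda\,c\cdot\omega.
\]
By \cite[\S\S6, 7, 11]{Br}, the pairs $\sigma_\tau=(Z_\tau,\cA)$ form a continuous family of stability conditions, provided no spherical sheaf has $Z_\tau\in\mathbf R_{\le0}$. Such a sheaf would have $r>0$, $e>0$, $c\cdot\omega=0$ and $c^2=2re-2$. By \eqref{om} we would get $c=0$, hence $m\mid r$, $e\in\ZZ$ and $re=1$. This is impossible for $m\ge2$.

For a nonzero subobject $B$ of an object of $\cA$ with Mukai vector $v$, put $\theta=c\cdot\omega/L\cdot\omega\in[0,1]$. The phase of $B$ is greater than, equal to, or less than that of $v$ according as
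\begin{equation}\label{phase}
e-\tau(r-\theta)
\end{equation}
is positive, zero or negative.

\begin{lemma}\label{nowall}
An object of $\cA$ with Mukai vector $v$ that is $\sigma_\tau$-semistable for one $\tau>0$ is $\sigma_\tau$-stable for all $\tau>0$. These objects are exactly the ideal sheaves $I_\xi$.
\end{lemma}

\begin{proof}
Suppose such an object is strictly semistable for some $\tau$. Each Jordan--H\"older factor has a Mukai vector $a$ with $a^2\ge-2$ and $Z_\tau(a)=\theta Z_\tau(v)$, where $0<\theta<1$. This gives
\[
e=\tau(r-\theta),\qquad c_1\cdot\omega=(\theta-r)L\cdot\omega.
\]
So $re\ge0$ and $c^2\ge-2$, and \eqref{om} gives $y>-N$. There are at least two factors and $v^2=2N$, so one of them has $y-e=(a,v)\le N$.

If this factor has $r\ge1$, then $e>0$, and Lemma \ref{key}(ii) contradicts $c_1\cdot\omega<0$. If $r\le0$, then $e<0$ and $y-e>-N$. Lemma \ref{key}(i), applied to $-a$, now contradicts $c_1\cdot\omega>0$.

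Hence semistability and stability agree for the class $v$. The first condition is closed in $\tau$ and the second is open \cite[\S9]{Br}, which proves the first claim. An object of class $v$ in $\cA$ is semistable for all large $\tau$ exactly when it is a torsion free sheaf \cite[Proposition 14.2]{Br}. This proves the second.
\end{proof}

The next lemma is a variant of the comparison of tilted hearts in \cite{Hu}.

\begin{lemma}\label{tilt}
The heart $\Phi(\cA)$ is the tilt $\langle\mathcal F[1],\mathcal T\rangle$ of the category of sheaves on $T$ at a torsion pair $(\mathcal T,\mathcal F)$. All sheaves in $\mathcal F$ are torsion free, so $\mathcal T$ contains all torsion sheaves. Moreover $U_s\in\mathcal F$.
\end{lemma}

\begin{proof}
Let $B\in\cA$. The $i$-th cohomology of the derived fiber of $\Phi(B)$ at $t$ is $\Ext^{i+2}(G_t[1],B)$. It vanishes unless $-2\le i\le0$, by Serre duality and because both objects lie in $\cA$. For $i=-2$ it is $\Hom(G_t,\mathcal H^{-1}(B))$. If this is nonzero, then $G_t$ is the double dual of a slope stable factor of $\mathcal H^{-1}(B)$. So
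\begin{equation}\label{fin}
\Hom(\OO_t,\Phi(B))\ne0\quad\text{for only finitely many }t.
\end{equation}
Thus $\Phi(B)$ is locally a complex of free modules in degrees $-2,-1,0$ with injective first differential, and its cohomology lies in degrees $-1$ and $0$. A heart with this property is a tilt \cite[Lemma 1.1.2]{Po}.

The class $\mathcal F$ is closed under taking subsheaves. It does not contain $\OO_t$, which lies in $\mathcal T$. A pure one-dimensional sheaf $F$ has $\Hom(\OO_t,F[1])\ne0$ at every point of its support, so $F\notin\mathcal F$ by \eqref{fin}. Finally $U_s[1]=\Phi(\OO_s)\in\Phi(\cA)$.
\end{proof}

Call a torsion sheaf $F$ on $T$ with $\chi(U_s,F)=-1$ \emph{stable} if $\chi(U_s,F')<0$ for all nonzero subsheaves $F'$. This is $U_s$-twisted Simpson stability, for any polarization of $T$.

\begin{proposition}\label{transf}
The objects $F_\xi=\Phi(I_\xi)$ are stable torsion sheaves, and every stable sheaf in their numerical class is one of them.
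\end{proposition}

\begin{proof}
Let $K=\mathcal H^{-1}(\Phi(I_\xi))$, a torsion free sheaf. Then $\Phi^{-1}(K[1])$ is a subobject of $I_\xi$ with $e=\rk K/m$. If $K\neq0$, then \eqref{phase} is positive for small $\tau$, contrary to Lemma \ref{nowall}. So $F_\xi$ is a sheaf. By \eqref{rank} it has rank zero and $\chi(U_s,F_\xi)=-1$.

A nonzero proper subsheaf $F'\subset F_\xi$ gives a subobject of $I_\xi$ with $e=0$. Since \eqref{phase} is negative, $r>\theta\ge0$, so $\chi(U_s,F')<0$.

Conversely let $F$ be stable and of the same numerical class. Then $\Phi^{-1}(F)\in\cA$ has Mukai vector $v$. If it is not $\sigma_\tau$-semistable, it has a stable subobject $B$ with $e>\tau(r-\theta)$. By Lemma \ref{tilt}, $\Phi(B)$ is a sheaf and the kernel of $\Phi(B)\to F$ is torsion free. In particular $e\le0$. If $e=0$, then $\Phi(B)$ is a subsheaf of $F$, so $r\ge1\ge\theta$, a contradiction. Hence $e\le-1/m$ and $r<1-1/(m\tau)$. On the other hand
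\[
2re-2\le c^2\le(c\cdot\omega)^2/\omega^2\le(L\cdot\omega)^2/\omega^2.
\]
These inequalities are incompatible for small $\tau$. So $\Phi^{-1}(F)$ is an ideal sheaf by Lemma \ref{nowall}.
\end{proof}

Let $\Theta\in\Pic T$ be the class of the Fitting support of $F_\xi$. We write $T_h$ for the curve given by $h\in|\Theta|$.

\begin{theorem}\label{fib}
The class $\Theta$ is nef and $\Theta^2=2n-2$. Sending $\xi$ to the Fitting support of $F_\xi$ gives the fibration $f:\Hilb_nS\to|\Theta|=\PP^n$ defined by $H-m\delta$.

{\rm(a)} For every $h$, the fiber $A_h=f^{-1}(h)$ parameterizes the stable sheaves $F$ with Fitting support $T_h$ and $\chi(U_s,F)=-1$. If $T_h$ is integral, then $A_h$ is isomorphic to its compactified jacobian.

{\rm(b)} Either the general $T_h$ is a smooth irreducible curve of genus $n$, or else $S$ is elliptic, $m\ge3$, and the general fiber is a product of $n$ elliptic curves.
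\end{theorem}

\begin{proof}
We have $\Theta^2=-\chi(F_\xi,F_\xi)=v^2=2N$. Let $M$ be a line bundle on an irreducible curve $\Gamma\subset T$. Then $\Phi^{-1}(M)$ has a Mukai vector $a=[r,c,0]$, and
\begin{equation}\label{curve}
\Gamma^2=a^2=c^2,\qquad \Gamma\cdot\Theta=(a,v)=y.
\end{equation}
By Lemma \ref{tilt}, $c\cdot\omega\ge0$ for every rational $\omega\in I$. Hence $y\ge0$. So $\Theta$ is nef and big, and $|\Theta|=\PP^n$.

The derived fibers of $F_\xi$ lie in degrees $-1$ and $0$. So the transform of the universal ideal sheaf is locally given by a square matrix whose determinant vanishes on no $T\times\{\xi\}$. The $F_\xi$ therefore form a flat family, and the determinant defines a morphism $f$ to $|\Theta|$. Restricting to $\{t\}\times\Hilb_nS$ shows that $f^*\OO(1)$ is the determinant of the tautological bundle $(G_t^\vee)^{[n]}$, which is $H-m\delta$. The complete system $|H-m\delta|$ maps onto $\PP^n$, so it has no proper base point free subsystem. Hence $f$ is the fibration it defines.

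(a) The first claim is Proposition \ref{transf}. Let $C=T_h$ be integral. Over the scheme $A_h$, the family $F_\xi$ is annihilated by its Fitting ideal, which is the ideal of $C\times A_h$. It is thus a family of torsion free rank one sheaves on $C$ of some degree $d$, and it defines a morphism $A_h\to\overline{\Pic}{}^d(C)$. As $\Phi$ is an equivalence, this morphism is injective on points and on tangent vectors. It is surjective because all these sheaves are stable. The target is reduced \cite{AIK}, so it is an isomorphism.

(b) Suppose the general $T_h$ is not smooth and irreducible. By \cite{SD} it is then a tree $C=\Gamma+E_1+\dots+E_n$, where the $E_i$ are smooth members of an elliptic pencil with section $\Gamma$. For $\xi\in A_h$ the sheaf $F_\xi$ is simple, pure, and of rank one on each component. It is a line bundle, since otherwise it would split at a node. As in (a), the abelian $n$-fold $A_h$ embeds in a component of $\Pic C$. So $A_h\cong E_1\times\dots\times E_n$.

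Applying \eqref{curve} to $E_1$ gives $c\in\Pic S+\ZZ L$ with $c^2=0$ and $L\cdot c=1$. So $S$ is elliptic. If $m=2$, then either $c$ or $L-c$ is integral. In the first case $c$ is low. In the second $L-c$ is low, since it has $p=N$ and $L\cdot(L-c)=2N-1$.
\end{proof}

\section{Subschemes of codimension two in Fano manifolds through $S$}

Fix a smooth curve $C=T_h$ and put $V_s=U_s|_C$. By Theorem \ref{fib} we may identify $A_h$ with $\Pic^d(C)$. For $M\in\Pic^d(C)$ we have $\chi(V_s,M)=-1$, so $\deg V_s\equiv1\pmod m$. The determinant of $V_s$ does not depend on $s$, since $H^1(\OO_S)=0$.

Let $X_h$ be the moduli space of stable rank $m$ bundles on $C$ with this determinant. It is a Fano manifold of dimension $(m^2-1)(n-1)$, Picard number one and index two, and it carries a Poincar\'e bundle \cite{Ra}. This section is devoted to the following theorem.

\begin{theorem}\label{fano}
Let $S$ be a projective K3 surface, and let $f$ be a fibration on $\Hilb_nS$ that is not induced by an elliptic pencil. Let $T_h$ be smooth.

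{\rm(a)} The map $s\mapsto V_s$ is a closed embedding $S\subset X_h$.

{\rm(b)} The Hilbert scheme of $X_h$ has a smooth connected component $\mathcal C(X_h)$, whose members are Cohen--Macaulay of codimension two, such that $W\mapsto W\cap S$ is an isomorphism $\mathcal C(X_h)\to A_h$.

{\rm(c)} The fiber $A_h$ is isomorphic to the jacobian of $T_h$ and to the intermediate jacobian of $H^3(X_h)$.
\end{theorem}

The main point is (a). We use elementary modifications along $C$, as in Bogomolov's restriction theorem \cite[\S7.3]{HL}. Here $C$ is not a large multiple of a polarization, so the Bogomolov inequality has to be supplemented by Lemma \ref{key}.

For a sheaf $F$ on $T$, let $a(F)=[r,c,e]$ be the Mukai vector of $\Phi^{-1}(F[1])$. Then
\[
\rk F=me,\qquad a(U_s)=[0,0,1],\qquad a(\OO_t)=w,\qquad a(F_\xi)=-v.
\]
Tensoring by $\OO(k\Theta)$ multiplies twisted Mukai vectors \cite{HS} by $\exp(k\Theta)$. Let $o$ and $\phi$ be the twisted Mukai vectors of $\OO_t$ and $F_\xi$. This multiplication is then
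\[
u\longmapsto u-k(u,o)\phi+\bigl(k(u,\phi)-k^2N(u,o)\bigr)o.
\]
Replacing $o$ by $w$ and $\phi$ by $-v$ gives
\begin{equation}\label{twist}
a(F(k\Theta))=[\,r-kmy+k^2m^2Ne,\ c-kmeL,\ e\,].
\end{equation}

For $\rk F>0$ put $\mu(F)=-y/\rk F$. Since $(a(F),a(F_\xi))=e-y$, this is the slope with respect to the nef class $\Theta$, up to an additive constant. We have $\mu(U_s)=0$ and $\mu(U_s(-\Theta))=-2N$.

Any subsheaf of $U_s$ lies in $\mathcal F$. So it has $c\cdot\omega\ge0$ for all rational $\omega\in I$, and hence $y\ge0$. Thus $U_s$ and $U_s(-\Theta)$ are $\mu$-semistable.

We shall use the additive function
\[
\kappa(F)=r-my/2.
\]
It vanishes on $U_s$ and $U_s(-\Theta)$, and $\kappa(\OO_t)=m$.

\begin{lemma}\label{ineq}
Let $F$ be a simple torsion free sheaf on $T$ with $-2N\le\mu(F)\le0$. Then $\kappa(F)\le0$. If equality holds, then $a(F)$ is a positive integral multiple of $a(U_s)$ or of $a(U_s(-\Theta))$.
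\end{lemma}

\begin{proof}
We have $a(F)^2\ge-2$ and $e>0$. Put $k=\rk F=me$ and $y'=2Nk-y$, so that $y,y'\ge0$. Write $a(F(\Theta))=[r',c',e]$. By \eqref{twist},
\[
L\cdot c'=-y',\qquad \kappa(F)=r-my/2=r'-my'/2.
\]

\emph{Case 1: $y\le N+e$.} If $r<0$, then $\kappa<0$. If $r\ge0$, then Lemma \ref{key}(ii) gives $r\le y/2N$. As $m\ge2$, we get $\kappa\le0$, with equality only if $r=y=0$. In that case $c$ is zero or effective and has degree zero. So $c=0$ and $e\in\ZZ$.

\emph{Case 2: $y'<N$.} If $r'<0$, then $\kappa<0$. If $r'\ge0$, then Lemma \ref{key}(ii) applied to $a(F(\Theta))$ gives $-y'\ge2r'N$. Hence $r'=y'=0$ and $\kappa=0$. As before, $c'=0$ and $e\in\ZZ$.

\emph{Case 3: $y>N+e$ and $y'\ge N$.} We show that $\kappa<0$. Since $y+y'=2Nk$, we have $k\ge2$ and $yy'\ge(2k-1)N^2$. The Hodge index theorem gives $2re-2\le c^2\le y^2/2N$, and therefore
\[
\kappa\le\frac{4N-yy'}{4Ne}.
\]
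The right side is negative unless $N=1$ and $k=2$.

In this last case $e=2/m\le1$. As $y-e$ is an integer and $1+e<y\le3$, we have $y=2+e$ and $y'=2-e$. Then $\kappa=r-m-1$ is an integer and is at most $e/4$, so $\kappa\le0$. Suppose $\kappa=0$. Then $r=m+1$, so $D=c-L=c_1+H$ is integral, and
\[
D^2=c^2-2y+2\ge2me-4=0,\qquad 0<L\cdot D=e\le1.
\]
So $D$ is low, a contradiction.
\end{proof}

\begin{lemma}\label{filt}
Let $K$ be a torsion free sheaf on $T$. Suppose that its nonzero subsheaves have $\mu\le0$ and its nonzero torsion free quotients have $\mu\ge-2N$. Then $K$ has a filtration with torsion free $\mu$-stable factors of nonincreasing slopes, each of which satisfies the hypotheses of Lemma \ref{ineq}. In particular $\kappa(K)\le0$.
\end{lemma}

\begin{proof}
The slopes of the subsheaves of $K$ form a discrete set that is bounded above. Saturation does not decrease $\mu$, because $\Theta$ is nef. Among the saturated subsheaves of maximal slope choose one of least rank, and repeat in the quotient. In each factor, nonzero subsheaves of smaller rank have smaller slope. So its nonzero endomorphisms are injective, and it is simple. The first factor has $\mu\le0$ and the last has $\mu\ge-2N$.
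\end{proof}

\begin{proposition}\label{restr}
For all $s,s'\in S$, the bundle $V_s$ is stable and $\Ext^1(U_s,U_{s'}(-\Theta))=0$.
\end{proposition}

\begin{proof}
On sheaves on $C$, the function $\kappa$ is linear in rank and degree. It vanishes on $V_s$ and takes the value $m$ on a point. Hence
\[
\kappa(Q)=m\deg Q-\rk_C(Q)\deg V_s.
\]
Let $Q$ be a quotient bundle of $V_s$, and let $K$ be the kernel of $U_s\to Q$. Since $U_s(-\Theta)\subset K\subset U_s$, Lemma \ref{filt} gives $\kappa(Q)=-\kappa(K)\ge0$. So $V_s$ is semistable. It is stable because its rank and degree are coprime.

Now consider an extension
\[
0\to U_{s'}(-\Theta)\to K\to U_s\to0.
\]
Lemma \ref{filt} applies to $K$, and $\kappa(K)=0$. So equality holds in Lemma \ref{ineq} for every factor. The vectors $a(U_s)$ and $a(U_s(-\Theta))$ are linearly independent, so there are exactly two factors, one with each vector. The first is a $\mu$-stable subsheaf $F\subset K$ with $a(F)=a(U_s)$.

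For slope reasons $F$ does not lie in $U_{s'}(-\Theta)$. The map $F\to U_s$ is therefore nonzero. It is injective, since $F$ is stable and $U_s$ is semistable of the same slope. Its cokernel has numerical class zero, so it is an isomorphism, and the extension splits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fano}]
(a) By Proposition \ref{restr}, $s\mapsto V_s$ is a morphism $S\to X_h$. Apply $\Hom(U_s,-)$ to
\[
0\to U_{s'}(-\Theta)\to U_{s'}\to V_{s'}\to0.
\]
For $s\ne s'$ we find that $\Hom_C(V_s,V_{s'})$ is a quotient of $\Hom(U_s,U_{s'})=0$. For $s=s'$ we find that the differential
\[
T_sS=\Ext^1(U_s,U_s)\longrightarrow\Ext^1_C(V_s,V_s)
\]
is injective. So the morphism is a closed embedding.

(b) Write $X=X_h$, and let $\mathcal V$ be a Poincar\'e bundle on $C\times X$. Lee and Moon \cite[Theorem A]{LM} prove that for every curve of genus at least $2$, and for coprime rank and degree, the Poincar\'e bundle defines a fully faithful functor $D^b(C)\to D^b(X)$. Applying this to the dual bundles, we see that
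\[
\Psi(M)=Rp_{X*}(\mathcal V^\vee\otimes p_C^*M)
\]
is fully faithful.

Let $M$ vary in $A_h=\Pic^d(C)$. The resulting complex on $X\times A_h$ is represented by a map of vector bundles $K^0\to K^1$. We have $\rk K^1=\rk K^0+1$, because $\chi(V_s,M)=-1$. Let $\mathcal W\subset X\times A_h$ be defined by the maximal minors of this map. Its fiber $W_M$ is supported on $\{V:\Hom(V,M)\ne0\}$.

On $C\times S$ the bundle $\mathcal V^\vee$ agrees with $G$, up to a line bundle from $S$. By the formula for $\Phi^{-1}$, the restriction of $K^0\to K^1$ to $S\times A_h$ is a resolution of the universal ideal sheaf, twisted by a line bundle. By the Hilbert--Burch theorem, $\mathcal W\cap(S\times A_h)$ is the universal subscheme. Thus, as schemes,
\begin{equation}\label{cut}
W_M\cap S=\xi\qquad\text{for }M=F_\xi.
\end{equation}

Every nonzero effective divisor on $X$ is ample, so it meets $S$ in at least a curve. By \eqref{cut}, $W_M$ contains no divisor. It therefore has the expected codimension two and is Cohen--Macaulay. With $\Lambda=\det K^1\otimes(\det K^0)^{-1}$, the Hilbert--Burch complex
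\[
0\to K^0\to K^1\to\Lambda\to\Lambda\otimes\OO_{\mathcal W}\to0
\]
is exact on every $X\times\{M\}$. Hence $\mathcal W$ is flat over $A_h$, and $I_{W_M}$ is a twist of $\Psi(M)[1]$ by a line bundle.

We obtain a morphism from $A_h$ to the Hilbert scheme of $X$. Intersecting the family with $S$ recovers the inclusion $A_h\subset\Hilb_nS$, so this morphism is a closed embedding. Call its image $\mathcal C(X_h)$.

Let $W=W_M$. Since $W$ has codimension two, $\Hom(I_W,I_W)=\Hom(I_W,\OO_X)=\mathbf C$. The tangent space of the Hilbert scheme at $W$ thus satisfies
\[
\Hom(I_W,\OO_W)\ \subset\ \Ext^1_X(I_W,I_W)\cong\Ext^1_C(M,M)\cong\mathbf C^n.
\]
As $\mathcal C(X_h)$ has dimension $n$, the Hilbert scheme is smooth of dimension $n$ along it. So $\mathcal C(X_h)$ is a connected component, and \eqref{cut} gives (b).

(c) We have $A_h=\Pic^d(C)\cong J(C)$. The intermediate jacobian of $X_h$ is isomorphic to $J(C)$ by the theorem of Narasimhan and Ramanan \cite{NR}.
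\end{proof}

\section{The discriminant of the Picard lattice}

We now bound $n$ in terms of $\Delta=|\det\Pic S|$. The absence of low classes says that certain cylinders contain no nonzero lattice point, and this forces $\Delta$ to be large.

\begin{theorem}\label{disc}
Suppose that $\Hilb_nS$ has a fibration that is not induced by an elliptic pencil. Then $\Delta\ge8(n-1)$. Equality holds if and only if $\Pic S=\ZZ H$ with $H^2=8(n-1)$, and every such surface has a fibration on $\Hilb_nS$.
\end{theorem}

\begin{proof}
Let $\rho\le20$ be the Picard number. For $D\in\Pic S\otimes\mathbf R$ put $y=L\cdot D$, and define $z\ge0$ by $D^2=y^2/2N-z^2$. For the Euclidean norm with square $y^2/2N+z^2$, the lattice $\Pic S$ has covolume $\sqrt\Delta$. We claim that it has no nonzero point in the cylinders
\[
Z_1=\{|y|<N,\ z<2\},\qquad Z_2=\{|y|<3N,\ z<\sqrt2\}.
\]
A lattice point of $Z_1$ has $D^2>-4$, hence $p(D)\ge0$. A lattice point of $Z_2$ has $p(D)>y^2/4N\ge|y|-N$. In both cases $|y|<\gamma(p(D))$ by \eqref{gam}, so $D$ or $-D$ would be low. The claim follows from Theorem \ref{crit}. Consequently, for each $i$, the lattice translates of $\frac12Z_i$ are disjoint. Let $\beta_k$ denote the volume of the unit ball in $\mathbf R^k$.

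Suppose $4\le\rho\le20$. Each hyperplane $y=\mathrm{const}$ cuts the translates of $\frac12Z_1$ in a packing of unit balls of dimension $\rho-1$. By Rogers' bound (\cite{Ro}; see \cite[Chapter 1, Table 1.2]{CS}), a packing of equal balls in $\mathbf R^k$ has density less than $\beta_k/4$ for $3\le k\le19$. The largest of these bounds on the center density is $0.24308$, for $k=19$. The cylinder $\frac12Z_1$ has volume $\sqrt{N/2}\,\beta_{\rho-1}$. Hence $\sqrt{N/2}<\sqrt\Delta/4$, that is, $\Delta>8N$.

Suppose $\rho=2$ or $3$. Comparing the volume of $\frac12Z_2$ with the covolume gives
\[
\Delta\ge 9N\beta_{\rho-1}^2/2^{\rho}.
\]
The right side is $9N$ for $\rho=2$ and $9\pi^2N/8$ for $\rho=3$. Again $\Delta>8N$.

Finally let $\rho=1$, and let $D$ be the ample generator. Then $y^2=2N\Delta$, so the rational number $y$ is an integer. Since $D\notin Z_2$, we have $y\ge3N$. If $y<4N$, then $P(y+1)=2(y+1-2N)$, and
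\[
p(D)-P(y+1)=\frac{(4N-y)^2}{4N}-1>-1.
\]
The left side is an integer, so $\gamma(p(D))\ge y+1$ and $D$ is low. Hence $y\ge4N$ and $\Delta\ge8N$. Equality means $D=2L$, so $m=2$ and $H=D$.

Conversely, if $\Pic S=\ZZ H$ with $H$ ample and $H^2=8N$, then $H-2\delta$ satisfies Theorem \ref{crit}(c).
\end{proof}

\begin{corollary}
Let $n>1+\Delta/8$. Then every fibration on $\Hilb_nS$ is induced by an elliptic pencil. In particular $\Hilb_nS$ has a fibration if and only if $S$ is elliptic.
\end{corollary}

\end{document}
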